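\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{Weighted Signature Kernels by Integer Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ and $\sigma$ be continuous paths of bounded variation in a finite-dimensional inner product space, and let $K_\phi^{\gamma,\sigma}$ be the signature kernel in which level $k$ has weight $\phi(k)$. Cass, Lyons and Xu wrote $K_\phi$ as an average of PDE solutions when $\phi$ is the moment sequence of a suitable measure. We remove this hypothesis. Whenever $K_\phi$ is defined for all such paths,
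\[
K_\phi^{\gamma,\sigma}=\sum_{n\in\Z\setminus\{0\}}w_nK^{n\gamma,\sigma},
\]
where $K$ is the ordinary signature kernel and the coefficients are explicit and independent of the paths. For a $p$-rough path paired with a $q$-rough path, in dimension at least two, we prove that real dilations represent every admissible weight if and only if $1/p+1/q>1$. In general we find the least number of equally spaced complex rays that suffices. The construction also gives stable quadrature rules. Finally, we write every weighted pairing of a path with the expected signature of Brownian motion as a series of hyperbolic and spherical developments, and show that both geometries are needed.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Signature kernels, rough paths, moment problems, quadrature, expected signatures, hyperbolic development

\section{Introduction}

A kernel method sees its data only through the inner products of their features. The feature space may therefore be far too large to write down, as long as these inner products can be found in some other way. For multivariate time series a natural feature is the signature. It assigns to a continuous path $\gamma:[0,1]\to V$ of bounded variation the tensors
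\[
S^0(\gamma)=1,\qquad S^k(\gamma)=\int_{0<t_1<\dots<t_k<1}d\gamma_{t_1}\otimes\dots\otimes d\gamma_{t_k},
\]
which determine $\gamma$ up to tree-like equivalence \cite{HL}. Kir\'aly and Oberhauser \cite{KO} built a kernel from finitely many of them. Salvi, Cass, Foster, Lyons and Yang \cite{SCFLY} then showed that the full sum $K^{\gamma,\sigma}=\sum_k\langle S^k(\gamma),S^k(\sigma)\rangle$ is, for differentiable paths, the value at $(1,1)$ of the solution to
\begin{equation}\label{pde}
\frac{\partial^2K}{\partial s\,\partial t}=K\,\langle\gamma'_s,\sigma'_t\rangle,\qquad K(0,\cdot)=K(\cdot,0)=1.
\end{equation}

This kernel treats all levels alike. To lift that restriction, Cass, Lyons and Xu \cite{CLX} introduced
\[
K_\phi^{\gamma,\sigma}=\sum_{k=0}^\infty\phi(k)\langle S^k(\gamma),S^k(\sigma)\rangle .
\]
Their representation theorem \cite[Proposition 3.3, Theorem 3.11]{CLX} starts from a measure $\mu$ with moments $\phi(k)$, whose absolute moments obey a summability condition, and concludes that
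\begin{equation}\label{average}
K_\phi^{\gamma,\sigma}=\int K^{z\gamma,\sigma}\,\mu(dz).
\end{equation}
A solver for \eqref{pde} can then be used to evaluate $K_\phi$; see also \cite[Section 2.3.3]{CS}. The measure has to be supplied by the user. Simple weights such as $1/k!$ are not the moments of any positive measure on $\R$, and \cite{CLX} treats them with complex values of $z$. Shmelev and Salvi \cite{SS} use finitely many real dilations and a Vandermonde system to isolate one level approximately.

Our first result is that no assumption on $\phi$ is needed beyond the existence of $K_\phi$, and that the dilations can always be taken to be integers. If the series defining $K_\phi^{\gamma,\sigma}$ converges for all paths of bounded variation, then
\begin{equation}\label{integer}
K_\phi^{\gamma,\sigma}=\sum_{n\in\Z\setminus\{0\}}w_nK^{n\gamma,\sigma},\qquad\sum_n|w_n|e^{C\sqrt{|n|}}<\infty\quad\text{for all }C>0 .
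\end{equation}
The coefficients are given by a formula which is linear in $\phi$, and they are real when $\phi$ is. In general they take both signs. This is Corollary \ref{cor-bv}.

The ordinary kernel can also be computed for rough paths \cite{SCFLY,LLS,CCIT}, and the weighted case is named in \cite{LLS} as a possible extension. Here we find a sharp threshold. Pair a $p$-rough path with a $q$-rough path, let $\dim V\ge2$, and put
\[
\theta=\frac1p+\frac1q .
\]
If $\theta>1$, which is Young's condition, then every weight that is summable against Lyons' factorial decay estimate has an expansion in integer dilations. If $\theta\le1$, then no signed or complex measure on $\R$ satisfies \eqref{average} for all geometric rough paths, even when $K_\phi$ is a truncated kernel. More generally, $m$ equally spaced rays in $\C$ suffice for all admissible weights exactly when $m\theta>2$. These statements are Theorems \ref{thm-rep} and \ref{thm-neg}, and together they are our main result. The negative half assumes only that the integral in \eqref{average} exists for each pair of paths. Its proof uses repeated commutator loops and a category argument to force exponential tails on $\mu$.

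The positive half rests on a moment problem for signed measures, which has a long history. Boas \cite{Boas39} showed that every real sequence is the moment sequence of such a measure. Solutions with a prescribed rate of decay are closely tied to Borel's theorem in Gevrey classes \cite{Carleson,Petzsche,Debrouwere}, and we do not claim their existence as new. We give an elementary construction with explicit coefficients, because it also produces quadrature rules. For a wide class of weights these reach accuracy $\varepsilon$ with $O(\log\varepsilon^{-1}/\log\log\varepsilon^{-1})$ solutions of \eqref{pde}, with coefficients that remain bounded as $\varepsilon\to0$. We show that no linear rule improves this order for the weight $1/(k+1)$.

The second theme of \cite{CLX} is the pairing of a path with the expected signature of Brownian motion. For the weight $(k/2)!$, it is shown there that the pairing is the hyperbolic cosine of a distance in hyperbolic space. Other weights, among them $\phi\equiv1$, are reached through contour integrals of complexified developments. For $\phi\equiv1$, Friz and Hager \cite{FH} have since obtained PDE systems covering inhomogeneous L\'evy processes. In the last section we prove that every weight for which the Brownian pairing exists satisfies
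\[
\big\langle\mathbb E[S(\circ B)_{0,s}],S(\gamma)\big\rangle_\phi=\sum_{n=1}^\infty\Big(w_n\cosh\rho^{\mathbb H}_{\sqrt{ns/2}\,\gamma}+w_{-n}\cos\rho^{\mathbb S}_{\sqrt{ns/2}\,\gamma}\Big).
\]
Here $\rho^{\mathbb H}$ and $\rho^{\mathbb S}$ are the distances between the endpoints of the developments onto hyperbolic space and onto the sphere. Already for $\phi\equiv1$, neither geometry is enough by itself.

\section{Background on Weighted Signature Kernels}

Let $V$ be a real inner product space of finite dimension $d\ge1$. Its tensor powers carry the Hilbert--Schmidt inner product, whose norm satisfies $|x\otimes y|=|x||y|$. Paths are defined on $[0,1]$, and statements about subintervals follow by restriction. We write $L(\gamma)$ for length and $\gamma*\sigma$ for concatenation. We use the convention $0^0=1$, and the letter $C$ denotes a constant which may change from line to line.

For $1\le p<\infty$ let $\Omega_p$ be the space of $p$-rough paths, that is, of continuous multiplicative functionals $X=(1,X^1,\dots,X^{\lfloor p\rfloor})$ for which
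\[
\|X\|_p:=\max_{1\le k\le\lfloor p\rfloor}\sup_{\mathcal P}\Big(\sum_{[s,t]\in\mathcal P}|X^k_{s,t}|^{p/k}\Big)^{1/p}<\infty .
\]
The supremum is over partitions of $[0,1]$. We give $\Omega_p$ the metric
\[
d_p(X,Y)=\max_{1\le k\le\lfloor p\rfloor}\sup_{\mathcal P}\Big(\sum_{[s,t]\in\mathcal P}|X^k_{s,t}-Y^k_{s,t}|^{p/k}\Big)^{k/p},
\]
and let $G\Omega_p$ be the closure of the piecewise linear paths. The space $\Omega_1$ consists of the continuous paths of bounded variation, and $\|\gamma\|_1=L(\gamma)$.

We need three standard facts; see \cite[Section 2.2]{Lyons} and \cite[Chapter 3]{LQ}. The space $(\Omega_p,d_p)$ is complete. Each level $S^k(X)$ of the signature is continuous in $X$. Finally,
\begin{equation}\label{decay}
|S^k(X)|\le\frac{(C_p\|X\|_p)^k}{\Gamma(1+k/p)},
\end{equation}
where $C_1=1$. For $X\in\Omega_p$ and $Y\in\Omega_q$ set $a_k(X,Y)=\langle S^k(X),S^k(Y)\rangle$. Since $\Gamma(1+x)\ge(x/e)^x$, we have
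\begin{equation}\label{ak}
|a_k(X,Y)|\le\big(C\|X\|_p\|Y\|_q\big)^kk^{-\theta k},\qquad\theta=\frac1p+\frac1q .
\end{equation}
The weights which can be summed against this bound are described by the following condition.

\begin{condition}\label{cond}
The function $\phi:\N\cup\{0\}\to\C$ satisfies $\sum_kC^k|\phi(k)|k^{-\theta k}<\infty$ for every $C>0$. Equivalently, $|\phi(k)|^{1/k}=o(k^\theta)$.
\end{condition}

We call such a weight \emph{$\theta$-admissible}. By Stirling's formula, $2$-admissibility is Condition 1 of \cite{CLX} for $|\phi|$. For $\theta$-admissible $\phi$ and $z\in\C$ we define
\[
K_\phi^{X,Y}=\sum_{k=0}^\infty\phi(k)a_k(X,Y),\qquad K^{zX,Y}=\sum_{k=0}^\infty z^ka_k(X,Y).
\]
Both series converge uniformly on bounded sets, so their sums are continuous in $(X,Y)$. For real $z$, the second is the ordinary kernel of $Y$ and the dilation of $X$ by $z$. Its growth in $z$ is controlled by the next lemma.

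\begin{lem}\label{lem-growth}
Let $\theta,B>0$ and suppose that $|f_k|\le B^kk^{-\theta k}$ for all $k\ge0$. Then
\[
\sum_k|f_k||z|^k\le2\exp\big(\theta(2B|z|)^{1/\theta}\big).
\]
\end{lem}

\begin{proof}
Put $y=(2B|z|)^{1/\theta}$. The inequality $y^k\le k^ke^y$ bounds the $k$th term by $2^{-k}e^{\theta y}$.
\end{proof}

\begin{defn}
A complex Borel measure $\mu$ on $\C$ \emph{represents} $\phi$ on a class of pairs $(X,Y)$ if, for each pair in the class, $z\mapsto K^{zX,Y}$ is $|\mu|$-integrable and $K_\phi^{X,Y}=\int K^{zX,Y}\mu(dz)$.
\end{defn}

Our measures will be carried by the sets
\[
\Sigma_m=\{z\in\C:z^m\in[0,\infty)\},\qquad Z_m=\{z\in\C:z^m\in\{1,4,9,\dots\}\},\qquad m\in\N .
\]
Thus $\Sigma_m$ is a union of $m$ equally spaced rays and $Z_m$ is a discrete subset of it. In particular $\Sigma_2=\R$ and $Z_2=\Z\setminus\{0\}$.

\begin{example}\label{ex-seg}
Let $e\in V$ be a unit vector, and take the segments $\gamma_t=txe$ and $\sigma_t=te$ with $x\in\R$. Then
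\[
K_\phi^{\gamma,\sigma}=\sum_k\frac{\phi(k)x^k}{(k!)^2},\qquad K^{z\gamma,\sigma}=J(xz),\quad\text{where }J(x):=\sum_k\frac{x^k}{(k!)^2}.
\]
For $x\ge0$ we have $\cosh\sqrt x\le J(x)\le e^{2\sqrt x}$.
\end{example}

\section{Representing Weighted Signature Kernels}

If every complex dilation is allowed, a representing measure is easy to find: one extracts level $k$ by Cauchy's formula on the circle of radius $(k+1)^\theta$. To stay on the real line, or on finitely many rays, we replace Cauchy's formula by Lagrange interpolation.

\subsection{Interpolation at Sparse Integers}

Fix $\alpha>1$ and define the integers
\begin{equation}\label{nodes}
g_j=\lceil j^{\alpha-1}\rceil,\qquad x_j=jg_j,\qquad y_j=x_j^2,\qquad j\in\N .
\end{equation}
The sequence $g_j$ is nondecreasing, and $j^\alpha\le x_j\le2j^\alpha$. For $j\le N$ we expand the Lagrange polynomial as
\begin{equation}\label{lagrange}
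\prod_{i\le N,\ i\ne j}\frac{1-y/y_i}{1-y_j/y_i}=\sum_{k\ge0}c^N_{k,j}\,y^k,
\end{equation}
and for $j>N$ we put $c^N_{k,j}=0$. Because the nodes grow faster than linearly, these coefficients decay exponentially in $j$.

\begin{lem}\label{lem-interp}
There are $A,\eta>0$, depending only on $\alpha$, such that for all $N,j\ge1$ and $k\ge0$,
\begin{equation}\label{cbound}
|c^N_{k,j}|\le A^{k+1}k^{-2\alpha k}e^{-\eta j}.
\end{equation}
The limits $c_{k,j}=\lim_{N\to\infty}c^N_{k,j}$ exist. For all $k,l\ge0$,
\begin{equation}\label{biorth}
\sum_jc^N_{k,j}y_j^l=\mathbf 1_{k=l}\quad(N>l),\qquad\sum_jc_{k,j}y_j^l=\mathbf 1_{k=l}.
\end{equation}
\end{lem}

\begin{proof}
For any $r>0$, the coefficient of $y^k$ in $\prod_{i\le N,\,i\ne j}(1-y/y_i)$ has modulus at most
\[
r^{-k}\prod_{i\ge1}(1+ri^{-2\alpha})\le r^{-k}\exp\int_0^\infty\log(1+rt^{-2\alpha})\,dt=r^{-k}\exp\big(A_0r^{1/(2\alpha)}\big),
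\]
where $A_0<\infty$ depends only on $\alpha$. The choice $r=k^{2\alpha}$ gives the bound $e^{A_0k}k^{-2\alpha k}$, which also holds for $k=0$.

We turn to the denominator. For $i>j$ we have $1>1-y_j/y_i\ge1-j^2/i^2>0$. For $i<j$ we have $y_j/y_i-1\ge(g_j/g_i)^2(j^2/i^2-1)$. Euler's product for the sine gives $\prod_{i\ne j}|1-j^2/i^2|=1/2$. Hence
\[
\prod_{i\le N,\ i\ne j}\Big|1-\frac{y_j}{y_i}\Big|\ge\prod_{i\ge1,\ i\ne j}\Big|1-\frac{y_j}{y_i}\Big|\ge\frac12\prod_{i<j}\Big(\frac{g_j}{g_i}\Big)^2 .
\]
Each ratio $g_j/g_i$ in the last product is at least $\max\{1,\frac12(j/i)^{\alpha-1}\}$. It is therefore at least $2$ when $i\le\varepsilon_0j$, where $\varepsilon_0=4^{-1/(\alpha-1)}$. So the denominator has modulus at least $4^{\varepsilon_0j}/8$, and \eqref{cbound} follows.

As $N\to\infty$ the denominator has a nonzero limit. The coefficient of $y^k$ in the numerator has sign $(-1)^k$, and its modulus is nondecreasing and bounded. Thus $c_{k,j}$ exists. The first identity in \eqref{biorth} expresses the fact that interpolation at $N$ points reproduces $y^l$ when $l<N$. The second follows from it by \eqref{cbound} and dominated convergence.
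\end{proof}

\subsection{Weighted Signature Kernels by Discrete Dilations}

For each $k$, the numbers $c_{k,j}$ extract the $k$th Taylor coefficient of a function. Their decay in $k$ is too slow to sum against every admissible weight, and we improve it by stretching the nodes by an integer factor depending on $k$.

Let $\theta>0$ and $m\in\N$ satisfy $\beta:=m\theta/2>1$. Choose $\alpha\in(1,\beta)$, and put $t_0=1$ and $t_k=\lceil k^{\beta-\alpha}\rceil$ for $k\ge1$. Define
\begin{equation}\label{mu}
\mu_\phi=\frac1m\sum_{r=0}^{m-1}\sum_{k=0}^\infty\frac{\phi(mk+r)}{t_k^{2k}}\sum_{j=1}^\infty c_{k,j}\sum_{z:\ z^m=(t_kx_j)^2}z^{-r}\delta_z .
\end{equation}
All the atoms lie in $Z_m$. If $m=2$ and $\phi$ is real, then all the coefficients are real.

\begin{prop}\label{prop-moment}
Suppose that $m\theta>2$ and that $\phi$ is $\theta$-admissible. Then \eqref{mu} converges in total variation, and
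\begin{equation}\label{tails}
\int e^{C|z|^{1/\theta}}|\mu_\phi|(dz)<\infty\quad\text{for all }C>0,\qquad\int z^n\mu_\phi(dz)=\phi(n)\quad\text{for all }n\ge0 .
\end{equation}
If $f(z)=\sum_kf_kz^k$ and $|f_k|\le B^kk^{-\theta k}$ for some $B$, then $\int f\,d\mu_\phi=\sum_k\phi(k)f_k$.
\end{prop}

\begin{proof}
Fix $C>0$. An atom with indices $k,j$ satisfies $|z|\ge1$ and
\[
|z|^{1/\theta}=(t_kx_j)^{1/\beta}\le4(k+1)^{1-\alpha/\beta}j^{\alpha/\beta}.
\]
By Young's inequality for products, there is a $C'$ independent of $j,k$ such that $C|z|^{1/\theta}\le\eta j/2+C'(k+1)$. We also have $t_k^{-2k}k^{-2\alpha k}\le k^{-m\theta k}$. Take absolute values term by term in \eqref{mu} and integrate $e^{C|z|^{1/\theta}}$. By \eqref{cbound} the result is at most
\[
\sum_{r=0}^{m-1}\sum_{k=0}^\infty|\phi(mk+r)|\,(Ae^{C'})^{k+1}k^{-m\theta k}\sum_{j=1}^\infty e^{-\eta j/2}.
\]
This is finite because $|\phi(mk+r)|^{1/k}=o(k^{m\theta})$. The first assertions follow, and moments may be computed term by term.

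Write $n=ml+r'$ with $0\le r'<m$. The average of $z^{n-r}$ over the $m$ roots of $z^m=t_k^2y_j$ is $(t_k^2y_j)^l$ if $r=r'$, and zero otherwise. By \eqref{biorth},
\[
\int z^n\mu_\phi(dz)=\sum_k\phi(mk+r')\,t_k^{2l-2k}\sum_jc_{k,j}y_j^l=\phi(n).
\]
The last assertion follows from \eqref{tails}, Lemma \ref{lem-growth} and Fubini's theorem.
\end{proof}

\begin{rem}
For $m=2$, the function $\int e^{ixz}\mu_\phi(dz)$ is periodic, lies in the Gevrey class of Beurling type and order $\theta$, and has derivatives $i^k\phi(k)$ at zero. The existence of such a function is Borel's theorem for this class \cite{Carleson,Petzsche}. Solutions with smooth densities on a half-line are studied in \cite{Debrouwere}.
\end{rem}

We can now prove the positive half of the main result.

\begin{thm}\label{thm-rep}
Let $p,q\ge1$ and $\theta=1/p+1/q$, and let $m\in\N$ satisfy $m\theta>2$. Then every $\theta$-admissible weight $\phi$ is represented on $\Omega_p\times\Omega_q$ by the measure $\mu_\phi$ on $Z_m$. In particular, if $\theta>1$, then taking $m=2$ and $w_n=\mu_\phi(\{n\})$ gives
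\[
K_\phi^{X,Y}=\sum_{n\in\Z\setminus\{0\}}w_nK^{nX,Y}\qquad\text{for all }X\in\Omega_p,\ Y\in\Omega_q .
\]
The convergence is absolute, and uniform on bounded sets of pairs.
\end{thm}

\begin{proof}
By \eqref{ak}, Proposition \ref{prop-moment} applies to $f(z)=K^{zX,Y}$. On a bounded set of pairs, Lemma \ref{lem-growth} gives a single majorant $2\exp(C|z|^{1/\theta})$, which is integrable by \eqref{tails}.
\end{proof}

For paths of bounded variation the hypothesis on $\phi$ is also necessary.

\begin{cor}\label{cor-bv}
Let $\phi:\N\cup\{0\}\to\C$. The series $K_\phi^{\gamma,\sigma}$ converges for all $\gamma,\sigma\in\Omega_1$ if and only if $\phi$ is $2$-admissible. In that case \eqref{integer} holds for all $\gamma,\sigma\in\Omega_1$, with $w_n=\mu_\phi(\{n\})$.
\end{cor}

\begin{proof}
By Example \ref{ex-seg}, convergence for all segments means that $\sum_k\phi(k)x^k/(k!)^2$ is entire, which is $2$-admissibility. The rest is Theorem \ref{thm-rep} and \eqref{tails} with $p=q=1$ and $m=2$.
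\end{proof}

\begin{example}
The corollary covers the truncated kernels of \cite{KO}, each individual level, and the weights $1/k!$ and $e^{-k^2}$. No regularity in $k$ is required. For instance, it covers the weight which equals $(k!)^{3/2}$ when $k$ is prime and $1$ otherwise.
\end{example}

\section{Obstructions to Representation}

We now show that the condition $m\theta>2$ cannot be relaxed. The main step is to prove that a measure which merely integrates all kernels of geometric rough paths must have exponentially small tails. Throughout this section $d\ge2$.

\subsection{Signatures of Repeated Loops}

We begin with two estimates which recover a value of an entire function from finitely many values on a real interval.

\begin{lem}\label{lem-extrap}
Let $F$ be entire and let $D\in\N$.
\begin{enumerate}
\item Let $0<\varepsilon<1$ and $u_i=1-\varepsilon i/D$ for $0\le i\le D$. If $|F|\le B$ on the disc $|u|\le r$, where $r\ge2$, then
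\[
|F(0)|\le(2e/\varepsilon)^D\Big(\max_i|F(u_i)|+Br^{-D}\Big).
\]
\item Let $H\ge1$ and $v_i=H\cos\frac{(2i+1)\pi}{2D+2}$ for $0\le i\le D$. If $|F|\le B$ on the disc $|v|\le2H$, then for all complex $|v|\le1$,
\[
|F(v)|\le(2D+3)e^{D/H}\Big(\max_i|F(v_i)|+B2^{-D}\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the Taylor polynomial of $F$ at $0$ of degree $D$.

In the first case, Cauchy's estimates give $|F-P|\le Br^{-D}$ on the unit disc. The $i$th Lagrange polynomial for the nodes $u_0,\dots,u_D$ has modulus at most $(D/\varepsilon)^D/(i!(D-i)!)$ at $0$. These bounds sum to $(2D/\varepsilon)^D/D!\le(2e/\varepsilon)^D$, and $F(0)=P(0)$.

In the second case $|F-P|\le B2^{-D}$ on $|v|\le H$. Expand $P(Hx)=\sum_{k\le D}b_kT_k(x)$ in Chebyshev polynomials. Their discrete orthogonality at the zeros of $T_{D+1}$ gives $|b_k|\le2\max_i|P(v_i)|$. For complex $x$ we have $|T_k(x)|\le(|x|+\sqrt{1+|x|^2})^k\le e^{k|x|}$. The claim follows on taking $x=v/H$.
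\end{proof}

The next lemma supplies paths which are small in $p$-variation and have large kernels. Bounding a signature from below through an eigenvalue of a matrix development is the method of Boedihardjo, Geng and Souris \cite{BGS}. The matrices below are a simple instance of the cyclic developments used by Li and Gao \cite{LG}.

\begin{lem}\label{lem-loop}
Let $\nu\ge2$ be an integer. There is a piecewise linear loop $\ell$, of length $L>0$, whose $n$-fold concatenations $\ell_n$ have the following properties.
\begin{enumerate}
\item For $1\le p<\nu$ we have $\|\ell_n\|_p\le2Ln^{1/p}$.
\item Put $f_n(z)=K^{z\ell_n,\ell_n}$. There is an $H\ge1$ and, for all large $n$, a set $E_n\subset[-H,H]$ with $O(n)$ elements such that
\[
\max_{v\in E_n}|f_n(v\zeta)|\ge e^{2n/3}\qquad\text{whenever }\zeta\in\C,\ 1\le|\zeta|\le4 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_1,e_2$ be orthonormal, and identify each with the segment it spans. Put $\omega_1=e_2$ and $\omega_{j+1}=e_1*\omega_j*\overline{e_1}*\overline{\omega_j}$, where the bar denotes reversal. By Chen's identity and induction, $\omega=\omega_\nu$ has signature $1+l+(\text{terms of degree}>\nu)$, where $l=\operatorname{ad}_{e_1}^{\nu-1}e_2$. The word $e_1^{\nu-1}e_2$ has coefficient $1$ in $l$.

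In terms of $\nu\times\nu$ matrix units, define an algebra homomorphism $\pi$ by
\[
\pi(e_1)=E_{1,2}+\dots+E_{\nu-1,\nu},\qquad\pi(e_2)=E_{\nu,1}.
\]
Both matrices have operator norm $1$, so $\|\pi(x)\|\le2^{k/2}|x|$ for tensors $x$ of degree $k$ in $e_1,e_2$. Words of length $\nu$ are sent to diagonal matrices. The $(1,1)$ entry is $1$ for the word $e_1^{\nu-1}e_2$ and $0$ for the others. Hence $1$ is an eigenvalue of $\pi(l)$.

Since $\pi(S(t\omega))=I+t^\nu(\pi(l)+O(t))$, this matrix has an eigenvalue $\lambda=1+t^\nu(1+o(1))$ as $t\downarrow0$. Fix $t>0$ with $|\lambda|>1$, and then $h\in\N$ with $|\lambda|^h\ge e^{1/2}$. Let $\ell$ be the $h$-fold concatenation of $2t\omega$. By the Cauchy--Schwarz inequality,
\[
e^{n/2}\le\|\pi(S(t\omega))^{hn}\|=\|\pi(S(\tfrac12\ell_n))\|\le\sum_k2^{-k/2}|S^k(\ell_n)|\le\sqrt{2f_n(1)} .
\]
Thus $f_n(1)\ge e^n/2$.

For (1), note that $S^k(\ell)=0$ for $1\le k<\nu$. Deleting the complete loops from a subpath $\ell_n|_{[s,s']}$ therefore leaves its signature unchanged at these levels. What remains has length at most $\min(2L,L_{s,s'})$, where $L_{s,s'}$ is the length of the subpath. For $1\le k\le\lfloor p\rfloor$ this gives $|S^k(\ell_n)_{s,s'}|^{p/k}\le(2L)^{p-1}L_{s,s'}$. Summing over a partition proves (1).

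For (2), choose $H\ge1$ with $9L/\sqrt H\le1/4$ and put $D=\lceil9L\sqrt H\,n\rceil$. Let $E_n$ be the set of nodes in Lemma \ref{lem-extrap}(2). By \eqref{decay} we have $|f_n(z)|\le\exp(2nL\sqrt{|z|})$. So $F(v)=f_n(v\zeta)$ is bounded by $B=\exp(6nL\sqrt H)$ on $|v|\le2H$. Since $9\log2>6$, we have $B2^{-D}\le1$. Also $D/H\le n/4+1$. Evaluating at $v=1/\zeta$ yields
\[
e^n/2\le f_n(1)\le Cne^{n/4}\Big(\max_{v\in E_n}|f_n(v\zeta)|+1\Big),
\]
with $C$ independent of $n$ and $\zeta$. This implies (2) for large $n$.
\end{proof}

\subsection{Tails of Representing Measures}

The following result makes no assumption of uniformity in the paths, and none on absolute moments.

\begin{prop}\label{prop-tail}
Let $p,q>1$ and let $\mu$ be a complex Borel measure on $\C$. Suppose that
\[
I(X,Y):=\int|K^{zX,Y}|\,|\mu|(dz)<\infty\qquad\text{for all }(X,Y)\in G\Omega_p\times G\Omega_q .
\]
Then $\int\exp(c|z|^{1/\theta})\,|\mu|(dz)<\infty$ for some $c>0$.
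\end{prop}

\begin{proof}
\emph{Step 1: a local bound.} By Fatou's lemma, $I$ is lower semicontinuous on the complete metric space $G\Omega_p\times G\Omega_q$. By Baire's theorem there are $M<\infty$ and a nonempty open set on which $I\le M$. This set contains a pair $(\gamma,\sigma)$ of piecewise linear paths. Stopping them shortly before time $1$, we may assume that both are constant on an interval $[t_0,1]$ with $t_0<1$.

Let $\xi$ be piecewise linear, and parametrise $u\gamma*\xi$ so that it equals $u\gamma$ on $[0,t_0]$ and traverses $\xi$ on $[t_0,1]$. At most one interval of a partition contains $t_0$ in its interior. Applying Chen's identity on that interval, we find
\[
d_p(u\gamma*\xi,\gamma)\le C_\gamma\big(1-u+\|\xi\|_p\big)\qquad\text{for }0\le u\le1,\ \|\xi\|_p\le1 .
\]
The same holds for $\sigma$ and $q$. Hence there is an $\varepsilon\in(0,1)$ such that, for piecewise linear $\xi,\xi'$,
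\begin{equation}\label{local}
I(u\gamma*\xi,\,u\sigma*\xi')\le M\qquad\text{if }u\in[1-\varepsilon,1],\ \|\xi\|_p\le\varepsilon,\ \|\xi'\|_q\le\varepsilon .
\end{equation}

\emph{Step 2: inserting the loops.} Apply Lemma \ref{lem-loop} with $\nu>\max(p,q)$, and put $\kappa=\varepsilon/(2LH)$. For large $n$ and $v\in E_n$, take
\[
\xi=\kappa vn^{-1/p}\ell_n,\qquad\xi'=\kappa n^{-1/q}\ell_n .
\]
These paths satisfy the bounds in \eqref{local}. With $\Lambda_n=\kappa^{-2}n^\theta$ we have $K^{z\xi,\xi'}=f_n(vz/\Lambda_n)$. Let $A_n$ be the annulus $\Lambda_n\le|z|\le\Lambda_{n+1}$, and note that $1\le|z/\Lambda_n|\le4$ on $A_n$. From now on, constants are independent of $n$, of $v\in E_n$ and of $z\in A_n$.

\emph{Step 3: removing $\gamma$ and $\sigma$.} Fix $z\in A_n$ and consider $F(u)=K^{z(u\gamma*\xi),\,u\sigma*\xi'}$. Level $k$ of the signature of $u\gamma*\xi$ is the polynomial $\sum_iu^iS^i(\gamma)\otimes S^{k-i}(\xi)$. For complex $u$ its norm is at most $(|u|L(\gamma)+L(\xi))^k/k!$. Extending the inner product bilinearly, we see that $F$ is entire, that $F(0)=f_n(vz/\Lambda_n)$, and that
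\[
|F(u)|\le\exp\Big(2\sqrt{|z|\,\big(|u|L(\gamma)+L(\xi)\big)\big(|u|L(\sigma)+L(\xi')\big)}\Big).
\]
Here $|z|\le Cn^\theta$, $L(\xi)\le Cn^{1-1/p}$ and $L(\xi')\le Cn^{1-1/q}$. Put $r_n=\min(n^{1-1/p},n^{1-1/q})$, which tends to infinity because $p,q>1$. On the disc $|u|\le r_n$ the expression under the square root is at most $Cn^2$. So $|F|\le e^{C_0n}$ there, for some constant $C_0$.

Define $\tau>0$ by $(2e/\varepsilon)^\tau=e^{1/3}$, and let $D=\lceil\tau n\rceil$. For large $n$ we have $r_n\ge2$ and $e^{C_0n}r_n^{-D}\le1$. Lemma \ref{lem-extrap}(1) now gives
\[
|f_n(vz/\Lambda_n)|\le Ce^{n/3}\Big(1+\sum_{i=0}^D\big|K^{z(u_i\gamma*\xi),\,u_i\sigma*\xi'}\big|\Big).
\]
Integrate this over $A_n$ against $|\mu|$, use \eqref{local}, and sum over $v\in E_n$. By Lemma \ref{lem-loop}(2),
\[
e^{2n/3}|\mu|(A_n)\le Cn\,e^{n/3}\big(|\mu|(\C)+(D+1)M\big).
\]
Thus $|\mu|(A_n)\le Cn^2e^{-n/3}$ for large $n$. Since $|z|^{1/\theta}\le\kappa^{-2/\theta}(n+1)$ on $A_n$, any $c<\kappa^{2/\theta}/3$ has the required property.
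\end{proof}

\subsection{The Threshold}

We shall use the following consequence of Bernstein's inequality \cite[Chapter 11]{Boas54}: an entire function of exponential type zero which is bounded on a line is constant.

\begin{thm}\label{thm-neg}
Let $d\ge2$, $p,q\ge1$ and $\theta=1/p+1/q$, and let $m\in\N$ satisfy $m\theta\le2$. Suppose that $|\phi(k)|^{1/k}\to0$ and that $\phi(k_0)\ne0$ for some $k_0\ge1$. Then no complex measure on $\Sigma_m$ represents $\phi$ on $G\Omega_p\times G\Omega_q$.
\end{thm}

\begin{proof}
Suppose that $\mu$ does. We claim that
\begin{equation}\label{m2tail}
\int\exp(c|z|^{m/2})\,|\mu|(dz)<\infty\qquad\text{for some }c>0 .
\end{equation}
If $m\ge2$ then $\theta\le1$, so that $p,q>1$. As $1/\theta\ge m/2$, the claim follows from Proposition \ref{prop-tail}. If $m=1$ then $\mu$ is carried by $[0,\infty)$, and the claim follows from Example \ref{ex-seg} with $x=1$.

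By \eqref{m2tail}, the series for $J(xz)$ can be integrated term by term when $|x|$ is small. Comparing powers of $x$ in Example \ref{ex-seg} shows that $\int z^k\mu(dz)=\phi(k)$ for all $k$. Now let
\[
\Psi(t)=\int z^{k_0}\cos\big(t|z|^{m/2}\big)\,\mu(dz).
\]
This function is analytic in the strip $|\operatorname{Im}t|<c$ and bounded on $\R$. Since $|z|^m=z^m$ on $\Sigma_m$, its Taylor series at $0$ is
\[
\sum_{j\ge0}\phi(k_0+mj)\frac{(-t^2)^j}{(2j)!}.
\]
By the hypothesis on $\phi$, this series defines an entire function of exponential type zero, and that function agrees with $\Psi$ on the strip. So $\Psi$ is constant, equal to $\phi(k_0)$. On the other hand $z^{k_0}$ vanishes at the origin, and dominated convergence gives
\[
\frac1T\int_0^T\Psi(t)\,dt=\int_{z\ne0}z^{k_0}\,\frac{\sin(T|z|^{m/2})}{T|z|^{m/2}}\,\mu(dz)\longrightarrow0\qquad(T\to\infty).
\]
This contradicts $\phi(k_0)\ne0$.
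\end{proof}

Combining this with Theorem \ref{thm-rep} gives the threshold.

\begin{cor}\label{cor-threshold}
Let $d\ge2$, $p,q\ge1$ and $m\in\N$. The following are equivalent:
\begin{enumerate}
\item $m(1/p+1/q)>2$;
\item every $\theta$-admissible weight is represented on $\Omega_p\times\Omega_q$ by a measure on $Z_m$;
\item for some $N\ge1$, the truncated weight $\mathbf 1_{k\le N}$ is represented on $G\Omega_p\times G\Omega_q$ by a measure on $\Sigma_m$.
\end{enumerate}
In particular, real dilations suffice for all admissible weights if and only if $1/p+1/q>1$.
\end{cor}

\begin{proof}
Theorem \ref{thm-rep} shows that (1) implies (2), and (3) is a special case of (2). Theorem \ref{thm-neg} shows that (3) implies (1).
\end{proof}

\begin{example}
When $p=q$, the least number of equally spaced rays is $\lfloor p\rfloor+1$. For paths of bounded variation it is two, so the negative integers in \eqref{integer} cannot be dropped. For $2<p<3$, the range containing Brownian rough paths, it is three.
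\end{example}

\begin{rem}
Suppose that $\theta\le1$ and that a measure on $\R$ represents an admissible weight $\phi$ on $G\Omega_p\times G\Omega_q$. The first part of the proof of Theorem \ref{thm-neg} shows that this measure has an exponential moment and that its moments are $\phi(k)$. Its Fourier transform is then analytic in a strip, so the measure is unique. In this range a moment hypothesis of the kind made in \cite{CLX} is therefore a real restriction, and a necessary one.
\end{rem}

\section{Computing Weighted Signature Kernels}

In practice only finitely many dilations can be used. The finite coefficients of Lemma \ref{lem-interp} give rules which require no orthogonal polynomials and no knowledge of a representing measure. Let $\theta=1/p+1/q>1$, and suppose that
\begin{equation}\label{gevrey}
|\phi(k)|\le M^{k+1}k^{bk}\qquad\text{for some }M>0\text{ and }0\le b<\theta .
\end{equation}
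Choose $\alpha$ with $\max(1,b)<\alpha<\theta$. With the nodes \eqref{nodes}, define
\begin{gather*}
w^N_{\pm j}=\frac12\sum_{k=0}^{N-1}c^N_{k,j}\Big(\phi(2k)\pm\frac{\phi(2k+1)}{x_j}\Big),\\
Q_N(X,Y)=\sum_{j=1}^N\Big(w^N_jK^{x_jX,Y}+w^N_{-j}K^{-x_jX,Y}\Big).
\end{gather*}

\begin{prop}\label{prop-quad}
There is a constant $C$, depending only on $p,q,M,b,\alpha$, such that $|w^N_{\pm j}|\le Ce^{-\eta j}$ for all $N$ and $j$, and
\[
\big|K_\phi^{X,Y}-Q_N(X,Y)\big|\le C\sum_{k\ge2N}\Big(\frac{C\|X\|_p\|Y\|_q}{k^{\theta-\alpha}}\Big)^k .
\]
If each value $K^{zX,Y}$ is computed with error at most $\varepsilon\exp(B|z|^{1/\theta})$, then $Q_N$ changes by at most $C_B\varepsilon$, where $C_B$ does not depend on $N$.
\end{prop}

\begin{proof}
Since $b<\alpha$, the series $\sum_kA^{k+1}k^{-2\alpha k}(|\phi(2k)|+|\phi(2k+1)|)$ converges. The bound on $w^N_{\pm j}$ follows from \eqref{cbound}.

Put $\phi_N(k)=\sum_j(w^N_j+(-1)^kw^N_{-j})x_j^k$, so that $Q_N=\sum_k\phi_N(k)a_k$. By \eqref{biorth} we have $\phi_N(k)=\phi(k)$ for $k<2N$. For any $k$, the inequality $y^k\le k^ke^y$ with $y=\eta j/(2\alpha)$ gives $x_j^k\le C^kk^{\alpha k}e^{\eta j/2}$. Hence $|\phi_N(k)|\le C^{k+1}k^{\alpha k}$, and $\phi(k)$ obeys a bound of the same form. The error estimate now follows from \eqref{ak}.

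Finally, $\sum_j\exp(-\eta j+B(2j^\alpha)^{1/\theta})$ is finite because $\alpha<\theta$. This proves the last assertion.
\end{proof}

\begin{example}
For paths of bounded variation take $\alpha=3/2$. The nodes are then
\[
\pm1,\ \pm4,\ \pm6,\ \pm8,\ \pm15,\ \pm18,\ \pm21,\ \pm24,\ \pm27,\ \pm40,\ \dots
\]
The same $2N$ solutions of \eqref{pde} serve every weight satisfying \eqref{gevrey} with $b<3/2$. This includes all bounded weights, as well as $(k/2)!$ and $k!$. The error is at most $C\sum_{k\ge2N}(CL(\gamma)L(\sigma)/\sqrt k)^k$.
\end{example}

On a bounded set of paths, the error in Proposition \ref{prop-quad} is $\exp(-2(\theta-\alpha)N\log N+O(N))$. Accuracy $\varepsilon$ therefore requires $O(\log\varepsilon^{-1}/\log\log\varepsilon^{-1})$ solutions. The next result shows that this order cannot be lowered in general, even with complex nodes and for a weight that comes from a probability measure.

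\begin{prop}
Let $\phi(k)=1/(k+1)$ and $N\ge1$. For any $z_1,\dots,z_N\in\C$ and $w_1,\dots,w_N\in\C$ there are segments $\gamma,\sigma$ of length at most $1$ such that
\[
\Big|K_\phi^{\gamma,\sigma}-\sum_{j=1}^Nw_jK^{z_j\gamma,\sigma}\Big|\ge(500N)^{-4N}.
\]
\end{prop}

\begin{proof}
For the segments of Example \ref{ex-seg} with $x\in[0,1]$, the error is
\[
E(x)=\int_0^1J(\lambda x)\,d\lambda-\sum_jw_jJ(z_jx).
\]
The operator $\mathcal D=\frac d{dx}x\frac d{dx}$ satisfies $\mathcal Dx^k=k^2x^{k-1}$, so $J(z\,\cdot)$ is an eigenfunction with eigenvalue $z$. Let
\[
P(\lambda)=\prod_{j=1}^N\frac{(\lambda-z_j)(\lambda-\overline{z_j})}{(1+|z_j|)^2}.
\]
This polynomial is nonnegative on $\R$, and the moduli of its coefficients sum to at most $1$. Since $J\ge1$ on $[0,1]$,
\[
P(\mathcal D)E(x)=\int_0^1P(\lambda)J(\lambda x)\,d\lambda\ge\int_0^1P(\lambda)\,d\lambda\qquad(0\le x\le1).
\]
For every $z\in\C$ we have $\int_0^1\log\frac{|\lambda-z|}{1+|z|}\,d\lambda\ge-\log(6e)$. Indeed, the ratio is at least $1/3$ when $|z|\ge2$. When $|z|<2$ we use $\int_0^1\log|\lambda-z|\,d\lambda\ge\int_{-1/2}^{1/2}\log|t|\,dt=-\log(2e)$. Jensen's inequality then gives $\int_0^1P\ge(6e)^{-2N}$.

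Put $\chi(x)=(x(1-x))^{4N}$, so that $\int_0^1\chi\ge\frac12(3/16)^{4N}$. This polynomial has degree $8N$, and the moduli of its coefficients sum to $2^{4N}$. Hence $|P(\mathcal D)\chi|\le(8N)^{4N}2^{4N}$ on $[0,1]$. The operator $P(\mathcal D)$ is formally symmetric of order $4N$, and $\chi$ vanishes to order $4N$ at both endpoints. Integration by parts gives
\[
\tfrac12(3/16)^{4N}(6e)^{-2N}\le\int_0^1\chi\,P(\mathcal D)E\,dx=\int_0^1E\,P(\mathcal D)\chi\,dx\le(16N)^{4N}\max_{[0,1]}|E| .
\]
The result follows because $2^{1/4}\cdot\frac{256}3\sqrt{6e}<500$.
\end{proof}

\section{Expected Weighted Signature Kernels}

Let $B$ be a standard Brownian motion in $V$, and let $e_1,\dots,e_d$ be an orthonormal basis. Fawcett's formula \cite[Proposition 4.10]{LV} states that the expected Stratonovich signature is $\mathbb E[S(\circ B)_{0,s}]=\exp(\frac s2\sum_ie_i\otimes e_i)$. Pairing it with $S(\gamma)$ level by level gives
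\begin{equation}\label{wiener}
K_\phi^{\mathcal W,\gamma}(s):=\sum_{k=0}^\infty\frac{\phi(2k)}{k!}\Big(\frac s2\Big)^kh_k(\gamma),\qquad h_k(\gamma):=\Big\langle\Big(\sum_ie_i\otimes e_i\Big)^{\otimes k},S^{2k}(\gamma)\Big\rangle .
\end{equation}
We take $\gamma\in\Omega_p$ with $1\le p<2$, so that all integrals are Young integrals. By \eqref{decay},
\begin{equation}\label{hk}
|h_k(\gamma)|\le d^{k/2}|S^{2k}(\gamma)|\le(C\|\gamma\|_p^2)^kk^{-2k/p}.
\end{equation}

\subsection{Hyperbolic and Spherical Development}

Identify $V$ with $\R^d$ and consider the two linear equations
\[
d\Gamma^\pm_t=F_\pm(d\gamma_t)\Gamma^\pm_t,\qquad\Gamma^\pm_0=I_{d+1},\qquad F_\pm(x)=\begin{pmatrix}0&x\\\pm x^T&0\end{pmatrix}.
\]
The solution $\Gamma^+$ acts by isometries on the hyperboloid model of $\mathbb H^d$, and $\Gamma^-$ acts by isometries on the unit sphere $\mathbb S^d$. Let $o=(0,\dots,0,1)^T$. We write $\rho^{\mathbb H}_\gamma$ and $\rho^{\mathbb S}_\gamma$ for the geodesic distances from $o$ to $\Gamma^+_1o$ and $\Gamma^-_1o$ in these two spaces. The first identity below is the one used in \cite{HL} and \cite[Section 5]{CLX}, and the second is its counterpart in positive curvature.

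\begin{lem}\label{lem-dev}
For $\lambda\ge0$,
\[
\cosh\rho^{\mathbb H}_{\lambda\gamma}=\sum_k\lambda^{2k}h_k(\gamma),\qquad\cos\rho^{\mathbb S}_{\lambda\gamma}=\sum_k(-\lambda^2)^kh_k(\gamma).
\]
\end{lem}

\begin{proof}
The left-hand sides are the last coordinates of $\Gamma^\pm_1o$ for the path $\lambda\gamma$. Expand $\Gamma^\pm_1$ as its Picard series. Since $F_\pm(x)F_\pm(y)o=\pm\langle x,y\rangle o$, the term of order $2k$ contributes $(\pm\lambda^2)^kh_k(\gamma)$ to the last coordinate. Terms of odd order contribute nothing.
\end{proof}

\subsection{Expected Signatures for Arbitrary Weights}

The two developments are the restrictions of one entire function to the two halves of the real line. Proposition \ref{prop-moment} therefore applies to them.

\begin{thm}\label{thm-wiener}
Let $1\le p<2$ and suppose that $|\phi(2k)|^{1/k}=o(k^{1+2/p})$. Then there are coefficients $w_n$, $n\in\Z\setminus\{0\}$, with $\sum_n|w_n|\exp(C|n|^{p/2})<\infty$ for every $C$, such that for all $s\ge0$ and all $\gamma\in\Omega_p$,
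\begin{equation}\label{spaceforms}
K_\phi^{\mathcal W,\gamma}(s)=\sum_{n=1}^\infty\Big(w_n\cosh\rho^{\mathbb H}_{\sqrt{ns/2}\,\gamma}+w_{-n}\cos\rho^{\mathbb S}_{\sqrt{ns/2}\,\gamma}\Big).
\end{equation}
The series converges absolutely. The coefficients do not depend on $s$, $\gamma$ or $d$, and are real if $\phi$ is real. When $p=1$ and $s>0$, the hypothesis on $\phi$ is necessary for \eqref{wiener} to converge for every $\gamma\in\Omega_1$.
\end{thm}

\begin{proof}
Put $\theta=2/p>1$ and $\psi(k)=\phi(2k)/k!$. The weight $\psi$ is $\theta$-admissible. Let $w_n=\mu_\psi(\{n\})$, where $\mu_\psi$ is given by \eqref{mu} with $m=2$. By \eqref{hk}, Proposition \ref{prop-moment} applies to $f(z)=\sum_k(zs/2)^kh_k(\gamma)$, and it gives $K_\phi^{\mathcal W,\gamma}(s)=\sum_nw_nf(n)$. Lemma \ref{lem-dev} identifies the values $f(\pm n)$, which proves \eqref{spaceforms}.

For a segment of length $x$ we have $h_k=x^{2k}/(2k)!$, so \eqref{wiener} becomes
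\begin{equation}\label{segment}
\Psi(x)=\sum_k\frac{\phi(2k)(s/2)^k}{k!\,(2k)!}\,x^{2k}.
\end{equation}
For $s>0$ this converges for all $x$ only if $|\phi(2k)|^{1/k}=o(k^3)$.
\end{proof}

\begin{rem}
If $\gamma$ is piecewise linear, each term of \eqref{spaceforms} is an entry of a finite product of real matrices. For a unit vector $e$, with $M_\pm=F_\pm(e)$, the factors have the form
\[
e^{tM_+}=I+M_+\sinh t+M_+^2(\cosh t-1),\qquad e^{tM_-}=I+M_-\sin t+M_-^2(1-\cos t).
\]
No contour integral or complex development is involved.
\end{rem}

For $\phi(k)=(k/2)!$ we have $\psi\equiv1$. One may then use the single coefficient $w_1=1$, which recovers \cite[Theorem 5.2]{CLX}. Our last result shows that this weight is a borderline case: for weights of smaller growth, one geometry does not suffice.

\begin{prop}
Let $s>0$. Suppose that $|\phi(2k)|^{1/k}=o(k)$ and that $\phi(2k)\ne0$ for some $k\ge1$, as is the case for $\phi\equiv1$. Then there is no complex measure $\mu$ on $[0,\infty)$ for which
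\[
K_\phi^{\mathcal W,\gamma}(s)=\int\cosh\rho^{\mathbb H}_{\lambda\gamma}\,\mu(d\lambda)
\]
holds, with absolute convergence, for all segments $\gamma$. The same is true with $\cos\rho^{\mathbb S}_{\lambda\gamma}$ as the integrand.
\end{prop}

\begin{proof}
The function $\Psi$ in \eqref{segment} is even, entire, nonconstant and of exponential type zero. It is therefore unbounded on both the real and the imaginary axis. A spherical representation would give $\Psi(x)=\int\cos(\lambda x)\,\mu(d\lambda)$ for real $x$, which is bounded. A hyperbolic representation would give $\Psi(x)=\int\cosh(\lambda x)\,\mu(d\lambda)$, with absolute convergence for every real $x$. The integral would then be entire in $x$, so the identity would hold on $\C$ and $\Psi$ would be bounded on the imaginary axis. Both cases are impossible.
\end{proof}

\end{document}
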